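\documentclass{amsart}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\HS}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\gr}{\Diamond}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title[Complex quadrics and flag varieties]
{The $C_p$-equivariant ordinary cohomology of complex quadrics and flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
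For a group of any prime order $p$, we calculate the equivariant ordinary cohomology ring of every complex flag variety with an algebraic action, with Burnside ring coefficients and in the full extended grading, and we show that it is free over the cohomology of a point. For quadrics we give generators and relations over $\Z[1/(p-1)!]$, extending to all primes the presentation found by Costenoble and Hudson for antisymmetric $C_2$-quadrics. Freeness fails for every abelian group of composite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A smooth quadric $Q\subset\PP(\C^{2k})$ carries two families of linear subspaces of maximal dimension. Their classes $m$ and $m'$, with the hyperplane class $h$, generate $H^*(Q)$. They satisfy $h^{k-1}=m+m'$ and $hm=hm'$, and one more relation says that disjoint subspaces have product zero \cite{EG}.

Costenoble and Hudson \cite{CH1} lifted this presentation to $C_2$-equivariant ordinary cohomology, with Burnside ring coefficients and the extended grading of \cite{CW}. They did so for the \emph{antisymmetric} quadric, whose equation changes sign under the involution. Their main theorem says that the ring is generated over the cohomology of $B_{C_2}U(1)$ by fundamental classes $m_0,\dots,m_k$, subject to certain infinite divisibilities by $\zeta_0$ and $\zeta_1$ and to
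\begin{equation}\label{eq:CH}
\widehat c_\omega^{\,s}\,\widehat c_{\chi\omega}^{\,k-1-s}=\zeta_0m_{s+1}+\zeta_1m_s,\qquad
\widehat c_{\chi\omega}m_{s+1}=\widehat c_\omega m_s,\qquad m_sm_{k-s}=0.
\end{equation}
They treat the other $C_2$-quadrics in \cite{CH2,CH3}. The remaining calculations in the extended grading known to us concern projective spaces \cite{CHT} and a few classifying spaces \cite{Co,CHbt,CHbu,BLMPT}. Only \cite{Co} allows odd primes, and finite Grassmannians, named in \cite{CH1} as a natural target, are not covered in general.

We treat all primes and all flag varieties at once. Let $G=C_p\subset U(1)$, with standard character $\lambda$, so that $H^*(BG)=\Z[t]/(pt)$ with $t=c_1(\lambda)$. Let $\HS$ be the $RO(G)$-graded cohomology of a point. Call a finite $G$-CW complex $X$ \emph{even} if
\begin{itemize}
\item $X$ and the components $X_i$, $i\in I$, of $X^G\neq\emptyset$ are simply connected, with free integral cohomology concentrated in even degrees, and
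\item each $H^{2n}(X)$ has a basis permuted by $G$.
\end{itemize}
Every algebraic action on a flag variety, in particular on a Grassmannian or a smooth quadric of positive dimension, is even (Proposition~\ref{prop:flag}).

We write $H_G^\gr(X)$ for the ring graded on $RO(\Pi X)$. A grading is a family of virtual representations $\alpha_i$, $i\in I$, of the same rank. We call it \emph{even} if
\[
\alpha_i=f_i\,\C+\sum_{1\le l\le p/2}a_{il}\lambda^l,
\qquad\text{and then put}\qquad
n=f_i+\sum_l a_{il},\quad d_i=\prod_l l^{a_{il}}\in\F_p^\times .
\]
Every coset of $RO(G)$ contains even gradings. Let $W=H^*(X^G;\F_p)$, and let
\[
\eta\colon H^*(X_{hG})\to W
\]
be the ring map on Borel cohomology that restricts to $X^G\times BG$ and sets $t=1$. There are two filtrations
\[
P_n=\eta\bigl(H^{2n}(X_{hG})\bigr),\qquad F^f=\prod_i H^{\ge 2f_i}(X_i;\F_p)\quad(f\in\Z^I).
\]
For $j\in\Z$ we write $f+j$ for $(f_i+j)_i$.

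\begin{theorem}\label{thm:A}
Let $X$ be an even $G$-space and $\alpha$ an even grading.
\begin{enumerate}
\item The maps to Borel cohomology and to the cohomology of the fixed set identify $H_G^\alpha(X)$ with
\[
\Bigl\{(x,y)\in H^{2n}(X_{hG})\times\prod_iH^{2f_i}(X_i)\Bigm|\eta(x)\equiv(d_iy_i)_i \bmod F^{f+1}\Bigr\}.
\]
Products are computed componentwise.
\item $H_G^{\alpha+RO(G)}(X)$ is free over $\HS$. It has one generator of type $G/e$ for each free orbit in a permuted basis of $H^*(X)$. Its generators of type $G/G$ lie in even gradings, and the number with complex rank $n'$ and fixed ranks $f+j$ is
\[
\dim_{\F_p}\frac{P_{n'}\cap F^{f+j}}{P_{n'-1}\cap F^{f+j}+P_{n'}\cap F^{f+j+1}}.
\]
\end{enumerate}
\end{theorem}

As in \cite{FL,CH2}, a generator of type $G/K$ spans a shifted copy of $H_G^{RO(G)}(G/K)$. Part (1) gives the products of the generators of type $G/G$, and Frobenius reciprocity gives the products with transfers. So the theorem determines the integral ring in all gradings.

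For quadrics we go on to find generators and relations. We state here the case closest to \cite{CH1}, in which $Q\subset\PP(V)$ contains $\PP(V)^G$ and $\dim V=2k\geq4$. For $p=2$ these are the antisymmetric quadrics. Normalized as in Section~\ref{sec:quadrics}, the weights of $V$ are integers $\mu$, with multiplicities $v_\mu$, paired by an involution $\mu\mapsto\bar\mu$. Put $\Lambda=\Z[1/(p-1)!]$, which is $\Z$ when $p=2$. Let $e\in\HS^\lambda$ and $\xi\in\HS^{\lambda-2}$ be the Euler and orientation classes. Multi-indices satisfy $0\le a,b\le v$, and $b+\mu$ is $b$ with $b_\mu$ raised by one.

\begin{theorem}\label{thm:B}
Apart from units that only shift the grading, $H^\gr_G(Q)\otimes\Lambda$ is generated over $\HS\otimes\Lambda$ by classes $z$, $\zeta_\mu$, $c_\mu$, and $m_a$ for $|a|=k$, together with quotients of their products by monomials in the $\zeta_\mu$. We have $\prod\zeta_\mu=\xi$, $\zeta_\mu c_\mu=z+\mu e$, and, for $|b|=k-1$ and $\mu\ne\nu$,
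\begin{alignat*}{2}
\textup{(i)}&\qquad&(\nu-\mu)\,c^b&=(\nu-\bar\nu)\,\zeta_\mu m_{b+\mu}-(\mu-\bar\mu)\,\zeta_\nu m_{b+\nu};\\
\textup{(ii)}&&c_\nu m_{b+\mu}&=c_\mu m_{b+\nu};\\
\textup{(iii)}&&m_am_{v-a}&=0.
\end{alignat*}
These relations are complete.
\end{theorem}

Proposition~\ref{prop:additive} and Theorem~\ref{thm:mult} say precisely which quotients are adjoined and what completeness means. They also give presentations for all the other actions of a group of odd prime order on a smooth quadric of positive dimension. For $p=2$ we recover \eqref{eq:CH}. For $p\ge5$ there are new generators, since $m_a$ corresponds to a linear subspace only when $a_\mu+a_{\bar\mu}=v_\mu$ for all $\mu$. For odd $p$ the presentation does invert the primes below $p$. The integral ring is given by Theorem~\ref{thm:A}, and its even part is an explicit subring of the presented ring.

The restriction to prime order cannot be dropped.

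\begin{theorem}\label{thm:C}
Every finite abelian group of composite order acts, through a torus, on a flag variety whose cohomology in some coset of $RO(G)$ is not free. Unless the group is cyclic of order $p^2$, the variety can be taken to be a conic.
\end{theorem}

The closest predecessor of Theorem~\ref{thm:A}(2) is the freeness theorem of Ferland and Lewis \cite{FL}, building on \cite{Lewis}, for $RO(G)$-gradings and complexes built from even representation cells. Our hypotheses are cohomological, the grading is the extended one, and we locate the generators. The use of $EG$ and of the fixed set to recognize bases follows \cite{Co,CHbu}. Filtering $H^*(X^G)$ by setting $t=1$ is a classical device in transformation groups \cite{AP}.

Section~\ref{sec:even} proves Theorem~\ref{thm:A}. Section~\ref{sec:quadrics} finds first the additive and then the multiplicative structure for quadrics, and Section~\ref{sec:restrictions} compares the result with \cite{CH1}. Section~\ref{sec:flag} treats flag varieties. It also shows that the cohomology of $B_GT^2$ is not finitely generated for $p\ge5$, which is a reason to state Theorem~\ref{thm:A} without generators. Section~\ref{sec:composite} proves Theorem~\ref{thm:C}. The Appendix collects the background we use.

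\section{The cohomology of even spaces}\label{sec:even}

We write $\beta$ for the map to Borel cohomology, $\rho$ for restriction to nonequivariant cohomology, and $(-)^G$ for the fixed-point map.

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
The homotopy pushout of
\[
X^G\longleftarrow X^G\times EG\longrightarrow X\times EG
\]
maps to $X$ by an equivalence on underlying spaces and on fixed sets. The resulting Mayer--Vietoris sequence is
\[
H^{2n-1}(X^G\times BG)\to H_G^\alpha(X)\to H^{2n}(X_{hG})\oplus H^\alpha_G(X^G)\to H^{2n}(X^G\times BG),
\]
and its first group is zero. By \eqref{eq:kunneth}, the map from $H_G^\alpha(X^G)$ to the last group is the sum over $i$ and $j$ of
\[
1\otimes\beta\colon H^{2j}(X_i)\otimes\HS^{\alpha_i-2j}\to H^{2j}(X_i)\otimes H^{2n-2j}(BG).
\]
So an element of $H^\alpha_G(X)$ is a Borel class $x$ together with a preimage of each component $x_{ij}$ of its restriction to $X^G\times BG$.

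Now apply Lemma~\ref{lem:point}. For $j>f_i$ there is exactly one preimage. For $j<f_i$ there is one if $x_{ij}\equiv0\pmod p$, and none otherwise. For $j=f_i$ the preimages correspond, under the fixed-point map, to the classes $y_i\in H^{2f_i}(X_i)$ with $d_iy_i\equiv x_{ij}|_{t=1}\pmod p$. These conditions make up the stated congruence. Both $\beta$ and $(-)^G$ are multiplicative.
\end{proof}

This argument also applies to infinite complexes with finitely many fixed components, each of finite type. For part (2) we need a way to recognize a basis.

\begin{proposition}\label{prop:criterion}
Let $b_s\in H_G^{\alpha+RO(G)}(X)$ be classes in even gradings, and let $x_{s'}\in H^*(X)$ be homogeneous. Suppose that
\begin{enumerate}
\item the $\rho(b_s)$ and the $G$-translates of the $x_{s'}$ form a basis of $H^*(X)$, and
\item the $b_s^G$ form a basis of $H^*(X^G)$.
\end{enumerate}
Then $H_G^{\alpha+RO(G)}(X)$ is free on the $b_s$, of type $G/G$, and the $x_{s'}$, of type $G/e$. The same holds with all groups tensored with $\Lambda$.
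\end{proposition}

\begin{proof}
For a finite $G$-complex $Z$, define
\[
\Psi_Z\colon\bigoplus_sH_G^{RO(G)}(Z)\oplus\bigoplus_{s'}H_G^{RO(G)}(Z\times G/e)\to H_G^{\alpha+RO(G)}(Z\times X)
\]
by multiplying by $b_s$ on the first summands, and by multiplying by $x_{s'}$ and transferring on the others. With the summands suitably shifted, this is a map of $RO(G)$-graded cohomology theories in $Z$. By (1) it is an isomorphism for $Z=G/e$, hence for the free complex $S(\lambda)$.

Compare the long exact sequences of $S(\lambda)_+\to S^0\to S^\lambda$. A diagram chase shows that $e$ acts injectively on the cokernel of $\Psi=\Psi_{\mathrm{pt}}$ and, if that cokernel vanishes, on the kernel. It therefore suffices to show that $\Psi[e^{-1}]$ is an isomorphism.

Inverting $e$ kills the summands indexed by $s'$ and the cohomology of the pair $(X,X^G)$. The target becomes $H^*(X^G)\otimes\HS[e^{-1}]$. Say that $H^{2(f_i+j)}(X_i)$ has level $j$, and let $b_s$ lie in grading $\alpha+\gamma$, where $\gamma$ has complex fixed rank $j$. By Lemma~\ref{lem:point}, the image of $b_s$ has no component of level below $j$. Its component of level $j$ on $X_i$ is that of $b_s^G$ times the unit $e^{\alpha_i}e^\gamma$. After rescaling rows and columns by these units, the matrix of $\Psi[e^{-1}]$ is block triangular, and its diagonal blocks are invertible by (2).
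\end{proof}

\begin{lemma}\label{lem:adapted}
Let $U$ be a free module of finite rank over a principal ideal domain, with a finite increasing filtration $P_n$ and a finite decreasing filtration $F^j$. If every $U/(P_n+F^j)$ is torsion free, then $U$ has an \emph{adapted} basis, that is, one of which a subset spans each $P_n\cap F^j$.
\end{lemma}

\begin{proof}
The module $(P_n\cap F^j)/(P_{n-1}\cap F^j+P_n\cap F^{j+1})$ embeds in $U/(P_{n-1}+F^{j+1})$, so it is free. Lift a basis of each such module. By induction the appropriate lifts span each $P_n\cap F^j$. These modules are the successive quotients of a filtration of $U$, so the number of lifts is the rank of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
Write $H^*(X)=H'\oplus H''$, where $H'$ is spanned by the fixed basis elements and $H''$ by the free orbits. Take the $x_{s'}$ to be representatives of those orbits.

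The spectral sequence $H^*(G;H^*(X))\Rightarrow H^*(X_{hG})$ is concentrated in even degrees, so it collapses. Hence $H^*(X_{hG})$ is spanned over $H^*(BG)$ by lifts of a basis of $H'$ and by transfers, which $t$ annihilates. After inverting $t$, the lifts form a basis over $\F_p[t^{\pm1}]$. By the localization theorem their images under $\eta$ form a basis of $W$. Thus the $P_n$ exhaust $W$, and $P_n/P_{n-1}\cong (H')^{2n}/p$. Moreover, if $w\in P_n$ and $x'\in(H')^{2n}$ have the same class in this quotient, there is an $x\in H^{2n}(X_{hG})$ with $\eta(x)=w$ and $\rho(x)=x'$.

Choose a basis $w_s$ of $W$ adapted to the $P_n$ and the $F^{f+j}$, and let $(n_s,j_s)$ be the bidegree of $w_s$. We lift it on both sides, using that a matrix over $\F_p$ of determinant $\pm1$ lifts to an invertible matrix over $\Z$.

For each $n$, the $w_s$ with $n_s=n$ give a basis of $(H')^{2n}/p$. After rescaling one of them, this basis lifts to a basis of $(H')^{2n}$. We obtain Borel classes $\tilde w_s$ with $\eta(\tilde w_s)=w_s$ such that the $\rho(\tilde w_s)$ form a basis of $H'$.

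Next choose even $\gamma_s\in RO(G)$ of fixed rank $j_s$ such that $\alpha+\gamma_s$ has rank $n_s$. Take the class of $w_s$ in
\[
F^{f+j_s}/F^{f+j_s+1}=\prod_iH^{2(f_i+j_s)}(X_i;\F_p),
\]
divide its $i$th component by $d_i(\alpha)d(\gamma_s)$, and call the result $\bar y_s$. For each $j$, the $\bar y_s$ with $j_s=j$ form a basis. Adding $\lambda^l-\lambda$ to one of the corresponding $\gamma_s$ leaves the ranks unchanged and divides the determinant of this basis by $l$. Every element of $\F_p^\times$ is $\pm l$ for some $1\le l\le p/2$, so we can make the determinant $\pm1$. Then the $\bar y_s$ lift to a basis $y_s$ of $H^*(X^G)$.

By part (1), the pairs $b_s=(\tilde w_s,y_s)$ are elements of $H^{\alpha+\gamma_s}_G(X)$. They satisfy the hypotheses of Proposition~\ref{prop:criterion}.
\end{proof}

\section{The cohomology of quadrics}\label{sec:quadrics}

Let $G$ act on a smooth quadric $Q\subset\PP(V)$ of positive dimension. Lift the action to $V=\bigoplus V_\mu$, where $G$ acts on $V_\mu$ by $\lambda^\mu$. The quadratic form is an equivariant map $\mathrm{Sym}^2V\to\lambda^\chi$. If $p$ is odd, we twist $V$ to make $\chi=0$ and take the weights to be integers with $|\mu|<p/2$. If $p=2$, we assume $Q$ antisymmetric and take $\chi=1$ and $\mu\in\{0,1\}$.

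The form pairs $V_\mu$ with $V_{\bar\mu}$, where $\bar\mu=\chi-\mu$. These integer weights extend the action to $T=U(1)$, with $Q^T=Q^G$. Differences of distinct weights are units in $\Lambda$.

Let $J$ be the set of weights $\mu\ne\bar\mu$ of $V$, and let $v=(\dim V_\mu)_{\mu\in J}$. Put $r=\dim V_0$ if $p$ is odd and $r=0$ if $p=2$. When $r$ is even, write $\dim V=2k$. The fixed components $X_i$ are the $\PP(V_\mu)$ for $\mu\in J$, together with the quadric $Q(V_0)$. The latter is empty if $r\le1$, consists of two points labeled $\pm$ if $r=2$, and is one component labeled $0$ if $r\ge3$.

In this section we use the circle to lift the two filtrations to $\Lambda$. Put $W=H^*(Q^G;\Lambda)$ and define $F^f$ as before. Let $P_n$ be the image of $H_T^{2n}(Q;\Lambda)$ under restriction to the fixed set followed by $t\mapsto1$. The module $H_T^*(Q;\Lambda)$ is free over $\Lambda[t]$ on any lift of a basis of $H^*(Q;\Lambda)$. By localization, then,
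\[
H_T^{2n}(Q;\Lambda)\cong P_n\qquad\text{and}\qquad P_n/P_{n-1}\cong H^{2n}(Q;\Lambda).
\]
Let $z\in P_1$ be the image of $c_1^T(O(1))$. It restricts to $h-\mu$ on $\PP(V_\mu)$. For $0\le a\le v$ put
\[
\Pi_a=\prod_{\mu\in J}(z+\mu)^{a_\mu},\qquad\text{and let}\qquad\epsilon=2z+\chi .
\]
The value of $\epsilon$ at $z=-\mu$ is $\bar\mu-\mu$, so $\epsilon$ is invertible modulo $\Pi_a$. Hence, if $|a|=k$, every polynomial $g$ has a unique expression
\begin{equation}\label{eq:division}
g=\epsilon g_1+\Pi_ag_2,\qquad \deg g_1<k.
\end{equation}
If $\deg g\le n+1$ and $n\ge k-1$, then $\deg g_2\le n+1-k$.

When $r\ge2$ is even, let $\theta\in H^{r-2}(Q(V_0))\subset W$ be the difference of the classes of the two rulings. For $r=2$ we take it to have value $\pm1$ at the point $\pm$.

\begin{lemma}\label{lem:W}
The filtered ring $W$ is as follows.
\begin{enumerate}
\item If $r=0$, then $W=\Lambda[z]/(\Pi_v)$. We have $P_n=\Lambda[z]_{\le n}$ for $n<k-1$, and $P_n=\epsilon^{-1}\Lambda[z]_{\le n+1}$ for $n\ge k-1$.
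\item If $r$ is odd, then $W=\Lambda[z]/(z^{r-1}\Pi_v)$ and $P_n=\Lambda[z]_{\le n}$.
\item If $r\ge2$ is even, then $W=\Lambda[z]/(z^{r-1}\Pi_v)\oplus\Lambda\theta$, with
\[
z\theta=0,\qquad \Pi_v(0)\,\theta^2=(-1)^{r/2-1}z^{r-2}\Pi_v.
\]
We have $P_n=\Lambda[z]_{\le n}$ for $n<k-1$, and $P_n=\Lambda[z]_{\le n}+\Lambda\theta$ for $n\ge k-1$.
\end{enumerate}
In every case $W/(P_n+F^f)$ is torsion free for all $n$ and $f$.
\end{lemma}

\begin{proof}
If $r>0$, then $2$ is invertible in $\Lambda$. So $H^*(Q(V_0);\Lambda)$ is $\Lambda[h]/(h^{r-1})$, with an extra summand $\Lambda\theta$ when $r$ is even, where $h\theta=0$ and $\theta^2=(-1)^{r/2-1}h^{r-2}$. The descriptions of $W$ follow from the Chinese remainder theorem. In case (2), the powers of $h$ also span $H^*(Q;\Lambda)$, which gives $P_n$.

Let $r$ be even. Let $M\subset V$ be an invariant maximal isotropic subspace and put $a_\mu=\dim(V/M)_\mu$. Write $m\in P_{k-1}$ for the class of $\PP(M)$. The normal bundle of $Q$ has Euler class $\epsilon$, so the self-intersection formula gives, as in \cite{CH1},
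\[
\epsilon\, m=z^{r/2}\Pi_a .
\]
In case (1), the classes $h^j$ and $h^j\rho(m)$ for $j<k$ form a basis of $H^*(Q)$, and \eqref{eq:division} gives $P_n$.

In case (3), let $M'$ agree with $M$ except that $M'\cap V_0$ lies in the other ruling, and let $m'$ be its class. Then $\rho(m-m')$ and the powers of $h$ span $H^*(Q;\Lambda)$. The displayed formula shows that $m-m'$ vanishes on each $\PP(V_\mu)$, $\mu\in J$, since $\epsilon$ is invertible there. On $Q(V_0)$ the excess intersection formula gives $m=\Pi_a\cdot[\PP(M\cap V_0)]$. So $m-m'=\pm\Pi_a(0)\theta$, a unit multiple of $\theta$.

For the last claim, note that the cokernel of $\Lambda[z]_{\le n}\to\Lambda[z]/(g)$ is free when $g$ is monic. This settles (1) and (2), where $F^f$ is an ideal with a monic generator. In case (3) both filtrations respect the direct sum, unless $r=2$ and exactly one of $f_\pm$ is positive. Then $W/F^f=\Lambda[z]/(z\Pi_b)$ for some $b$, and its quotient by $\Lambda\theta$ is $\Lambda[z]/(\Pi_b)$, so the same observation applies.
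\end{proof}

Consider the Rees algebra
\[
\cQ=\bigoplus_{(n,f)\in\Z\times\Z^I}\cQ^{n,f},\qquad \cQ^{n,f}=P_n\cap F^f.
\]
Let $\delta_i$ be the basis vectors of $\Z^I$. The element $1\in W$ gives classes $e\in\cQ^{1,0}$ and $\zeta_i\in\cQ^{0,-\delta_i}$, and we put $\xi=\prod_i\zeta_i$.

An element of $\cQ^{n,f}$ determines a class $x\in H^{2n}(Q_{hG};\Lambda)$, by restriction from $T$ to $G$, and a leading term $y\in F^f/F^{f+1}$. By Theorem~\ref{thm:A}(1), the pair $(x,y)$ is a class in the grading $\alpha_i=f_i\C+(n-f_i)\lambda$. This defines a ring map $\cQ\to H_G^\gr(Q)\otimes\Lambda$, which takes $e$ and $\xi$ to the classes of the same names.

Fix $i_0\in I$. For $i\ne i_0$ and $2\le l\le p/2$, let $u_{il}$ be the class with $x=1$, $y_i=1/l$, and all other components of $y$ equal to $1$. It is a unit, in the grading that is $\lambda^l-\lambda$ on $X_i$ and zero elsewhere. There are no such classes when $p\le3$.

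\begin{proposition}\label{prop:additive}
The algebra $\cQ$ is free over $\Lambda[e,\xi]$, and
\[
H_G^\gr(Q)\otimes\Lambda\cong\bigl(\HS\otimes_{\Z[e,\xi]}\cQ\bigr)[u_{il}^{\pm1}].
\]
\end{proposition}

\begin{proof}
Fix $f$. By Lemmas~\ref{lem:adapted} and~\ref{lem:W}, $W$ has a basis adapted to the $P_n$ and the $F^{f+j}$. It is a basis of $\bigoplus_{n,j}\cQ^{n,f+j}$ over $\Lambda[e,\xi]$. The maps $\rho$ and $(-)^G$ take its elements to their leading terms for the two filtrations, and these form bases of $H^*(Q;\Lambda)$ and $H^*(Q^G;\Lambda)$. Proposition~\ref{prop:criterion} gives the isomorphism on every coset of $RO(G)$ met by $\cQ$. These cosets form a subgroup of $RO(\Pi Q)$, and the gradings of the $u_{il}$ freely generate a complement.
\end{proof}

It remains to present $\cQ$. Let $S$ be the commutative $\Lambda$-algebra generated by $e$ and $z$ in degree $(1,0)$, the $\zeta_i$ in degrees $(0,-\delta_i)$, and classes $c_\mu$ in degrees $(1,\delta_\mu)$, subject to
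\[
\zeta_\mu c_\mu=z+\mu e.
\]
Here $\mu$ runs over $J$, and also takes the value $0$ if $r\ge2$. For $r=2$ we put $\zeta_0=\zeta_+\zeta_-$ and $\delta_0=\delta_++\delta_-$.

\begin{definition}
Define a commutative $S$-algebra $\cA$ as follows. Relations are imposed for distinct $\mu,\nu\in J$ whenever all their terms are defined.
\begin{itemize}
\item If $r=0$, adjoin $m_a$ in degree $(k-1,a)$ for $|a|=k$, and impose (i)--(iii) of Theorem~\ref{thm:B}.
\item If $r$ is odd, impose $c_0^{r-1}c^v=0$.
\item If $r\ge2$ is even, adjoin $\theta$ in degree $(k-1,\,v+(r/2-1)\delta_0)$, and impose
\[
\textup{(iv)}\qquad c_0\theta=0,\qquad \Pi_v(0)\,\zeta^v\theta^2=(-1)^{r/2-1}c_0^{r-2}c^v.
\]
\item If $r=2$, also adjoin $m_a^\pm$ in degree $(k-1,a+\delta_\pm)$ for $|a|=k-1$, and impose
\begin{alignat*}{2}
\textup{(i$'$)}&\qquad&(\nu-\mu)\,\zeta_\mp c_0c^b&=\nu\,\zeta_\mu m^\pm_{b+\mu}-\mu\,\zeta_\nu m^\pm_{b+\nu},\\
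\textup{(ii$'$)}&&c_\nu m^\pm_{b+\mu}&=c_\mu m^\pm_{b+\nu},\\
\textup{(iii$'$)}&&m_a^+m^-_{v-a}&=0,\\
\textup{(v)}&&\zeta_\pm m_a^\pm&=c^a\mp\Pi_a(0)\,\zeta^{v-a}\theta.
\end{alignat*}
\end{itemize}
\end{definition}

Call a degree $(n,f)$ \emph{bounded} if $f_i\le\dim_\C X_i+1$ for all $i$.

\begin{theorem}\label{thm:mult}
The assignments
\[
c_\mu\mapsto z+\mu,\qquad m_a\mapsto\Pi_a/\epsilon,\qquad m_a^\pm\mapsto\Pi_a\mp\Pi_a(0)\theta,
\]
with the other generators going to the classes of the same names, define a ring map $\cA\to\cQ$ that is bijective in every bounded degree. Multiplication by $\zeta_i$ is injective on $\cQ$, and it maps $\cQ^{n,f+\delta_i}$ onto $\cQ^{n,f}$ when $f_i>\dim_\C X_i$.

Consequently $\cQ$ is the subring of $\cA[\xi^{-1}]$ whose part of degree $(n,f)$ is $\zeta^{f'-f}\cA^{n,f'}$, where $f'_i=\min(f_i,\dim_\C X_i+1)$.
\end{theorem}

\begin{proof}
Multiplication by $\zeta_i$ is induced by the inclusion $F^{f+\delta_i}\subset F^f$, which is an equality when $f_i>\dim_\C X_i$. The relations are homogeneous, so they can be checked in $W$. Relation (i) is $\Pi_b/\epsilon$ times
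\begin{equation}\label{eq:linear}
(\nu-\mu)\epsilon=(\nu-\bar\nu)(z+\mu)-(\mu-\bar\mu)(z+\nu),
\end{equation}
and the others follow directly from Lemma~\ref{lem:W}. We must prove bijectivity in a bounded degree $(n,f)$.

We first describe $S$. Replacing $\zeta_\mu c_\mu$ by $z+\mu e$ wherever possible, we can write every element of a given degree as one fixed monomial in the $c_\mu$ and $\zeta_i$ times a form in $z$ and $e$. Setting $e=\zeta_i=1$ therefore identifies $S^{n,f}$ with the polynomials of degree at most $n$ divisible by $\prod(z+\mu)^{\max(f_\mu,0)}$. Here $f_0=\max(f_+,f_-)$ if $r=2$. In particular, an element is divisible in $S$ by a monomial in the $c_\mu$ as soon as this holds for the corresponding polynomials.

We will also use that $\zeta_i$ is the only generator whose $i$th degree is negative. So a monomial in degree $(n,f)$ must contain $\zeta_i$ if some of its factors together have $i$th degree greater than $f_i$. Put $\hat f=(\max(f_\mu,0))_{\mu\in J}$, so that $\hat f\le v$.

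\smallskip
\emph{The case $r=0$.} We begin by showing that, in $\cA$,
\begin{equation}\label{eq:derived}
c^a=(2z+\chi e)m_a\qquad\text{and}\qquad c^{v-a}m_a=0.
\end{equation}
Choose $\mu$ with $a_\mu>0$. Since $v_\mu\le k=|v-a|$, there is a $\nu\ne\mu$ with $a_\nu<v_\nu$. Multiply (i) for $b=a-\delta_\mu$ by $c_\mu$, and use (ii) and \eqref{eq:linear}. This gives the first identity. The second follows from the first and (iii).

Next we remove products $m_am_{a'}$. If $a'=v-a$, the product is zero. Otherwise there are $\mu$ and $\nu$ with $a_\mu+a'_\mu>v_\mu$ and $a_\nu+a'_\nu<v_\nu$. A monomial of bounded degree containing the product then contains $\zeta_\mu$. Relation (i) expresses $\zeta_\mu m_{a'}$ in terms of an element of $S$ and $\zeta_\nu m_{a'-\delta_\mu+\delta_\nu}$, whose index is closer to $v-a$. By induction, monomials with at most one factor $m$ span $\cA^{n,f}$.

Now fix $a$ with $|a|=k$ and either $a\le\hat f$ or $a\ge\hat f$. Consider a monomial $wm_{a'}$ with $w\in S$ and $a'\ne a$, and choose $\mu$ and $\nu$ with $a'_\mu>a_\mu$ and $a'_\nu<a_\nu$. If $a\le\hat f$, then $w$ contains $c_\nu$ and we apply (ii). If $a\ge\hat f$, then $w$ contains $\zeta_\mu$ and we apply (i). In both cases $a'$ moves closer to $a$, modulo elements of $S$. So every element of $\cA^{n,f}$ has the form
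\[
g_1+g_2m_a,\qquad g_1\in S^{n,f},\quad g_2\in S^{n-k+1,f-a}.
\]
By \eqref{eq:derived}, we may replace $g_1$ by its remainder modulo $\Pi_a$, changing $g_2$, and then $g_2$ by its remainder modulo $\Pi_{v-a}$. The remainders lie in the same groups, because $a$ is comparable with $\hat f$ and $f-a\le v-a$. Now $\deg g_1,\deg g_2<k$. If the image in $W$ vanishes, then $\epsilon g_1+\Pi_ag_2$ is a multiple of $\Pi_v$ of degree less than $2k$, hence zero. So $g_1=g_2=0$ by \eqref{eq:division}, which proves injectivity.

Surjectivity is clear for $n<k-1$. For $n\ge k-1$, an element of $\cQ^{n,f}$ is $g/\epsilon$ with $\deg g\le n+1$ and $\Pi_{\hat f}\mid g$. Decompose $g$ by \eqref{eq:division}. If $a\le\hat f$, then $g_1=0$ and $\Pi_{\hat f-a}\mid g_2$. If $a\ge\hat f$, then $\Pi_{\hat f}\mid g_1$. In both cases $g_1+g_2m_a\in\cA^{n,f}$ is a preimage.

\smallskip
\emph{The case of odd $r$.} Both $\cA^{n,f}$ and $\cQ^{n,f}$ are the quotient of $S^{n,f}$ by the polynomials divisible by $z^{r-1}\Pi_v$.

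\smallskip
\emph{The case of even $r\ge4$.} Relations (iv) give $c_0^{r-1}c^v=0$, so the monomials without $\theta$ behave as in the previous case. A monomial of bounded degree containing $\theta^2$ contains $\zeta^v$, and (iv) lowers its power of $\theta$. A nonzero monomial with one factor $\theta$ contains neither $c_0$ nor $z=\zeta_0c_0$. Each of its factors $c_\mu$ is accompanied by a $\zeta_\mu$, and $\zeta_\mu c_\mu\theta=\mu e\theta$. So it is a scalar multiple of $\theta$ times a monomial in $e$ and the $\zeta_i$. There is exactly one such product in degree $(n,f)$ if $\theta\in P_n\cap F^f$, and none otherwise. Lemma~\ref{lem:W}(3) now gives bijectivity.

\smallskip
\emph{The case $r=2$.} We reduce the number of factors $m^\pm$. By (v), we need only consider monomials that contain neither a product $\zeta_+m^+_a$ nor a product $\zeta_-m_a^-$. If such a monomial contains a factor $m^+$, then it contains only one, it does not contain $c_0$, and $f_+=1$. The same holds for $m^-$.

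If $f_+,f_-\le0$, no factor $m^\pm$ remains. If $f_+=f_-=1$, they remain only in products $m_a^+m^-_{a'}$, which we remove with (i$'$) and (iii$'$) as in the case $r=0$. In both situations the argument for $r\ge4$ finishes the proof.

By symmetry we are left with $f_+=1$ and $f_-\le0$. A monomial without $m^+$ contains $c_0$, so it vanishes if it contains $\theta$. A monomial containing $\theta m_a^+$ contains $\zeta^a$, and (v) and (iii$'$) give
\[
\Pi_{v-a}(0)\,\zeta^a\theta\, m_a^+=-c^{v-a}m_a^+.
\]
So $\theta$ can be removed. Fix $a$ comparable with $\hat f$, with $|a|=k-1$. Using (i$'$) and (ii$'$) as before, we write every element as $g_1+g_2m_a^+$ with $g_1,g_2\in S$, where $z\mid g_1$ because $f_+=1$. Relations (iv) and (v) give
\[
zm_a^+=\zeta_-c_0c^a\qquad\text{and}\qquad zc^{v-a}m_a^+=0.
\]
We may thus reduce $g_1$ modulo $z\Pi_a$ and $g_2$ modulo $z\Pi_{v-a}$, so that both have degree less than $k$. If the image in $W$ vanishes, then $g_1+\Pi_ag_2$ is a multiple of $z\Pi_v$ of smaller degree, hence zero. Then $z\Pi_a\mid g_1$, so $g_1=g_2=0$.

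For $n<k-1$ the group $\cQ^{n,f}$ is the image of $S^{n,f}$. For $n\ge k-1$ its elements are $g-g(0)\theta$ with $\deg g\le n$ and $\Pi_{\hat f}\mid g$. Since $z$ is invertible modulo $\Pi_a$, we can write $g=g_1+\Pi_ag_2$ with $z\mid g_1$ and $\deg g_1<k$. As in the case $r=0$, the element $g_1+g_2m_a^+$ lies in $\cA^{n,f}$ and is a preimage.
\end{proof}

Theorem~\ref{thm:B} is the case $r=0$ of Proposition~\ref{prop:additive} and Theorem~\ref{thm:mult}. In that case $m_a$ is nonzero and is the only monomial of its degree, so none of the $m_a$ can be omitted from the presentation of $\cQ$.

\section{Restriction maps}\label{sec:restrictions}

The maps $\rho$ and $(-)^G$ take leading terms, so they can be read off from Theorem~\ref{thm:mult}. We have $\rho(\zeta_i)=1$ and $\rho(c_\mu)=h$. On the component $\PP(V_\nu)$, with $\mu\ne\nu$,
\[
\zeta_\nu^G=0,\quad\zeta_\mu^G=1,\quad c_\nu^G=h,\quad c_\mu^G=\mu-\nu,\quad
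m_a^G=\frac{\prod_{\mu\ne\nu}(\mu-\nu)^{a_\mu}}{\bar\nu-\nu}\,h^{a_\nu}.
\]

These maps also pick out the integral classes. The map $H^{2n}(Q_{hG})\to H^{2n}(Q)$ is onto, and its kernel is a finite $p$-group. By Theorem~\ref{thm:A}(1), for even $\alpha$ the group $H_G^\alpha(Q)$ therefore consists of those elements of $H_G^\alpha(Q)\otimes\Lambda$ whose images under $\rho$ and $(-)^G$ are integral. By Theorem~\ref{thm:A}(2), the whole integral ring is obtained from this even part by extending scalars to $\HS$.

Now let $p=2$, where our $e$ is the class called $e^2$ in \cite{CH1}. Let $u\in H^0_G(Q)$ be the unit with $x=1$ and $y=(1,-1)$, which is pulled back from $B_GU(1)$. It satisfies $u^2=1$, $u\zeta_1=\zeta_1$, and $u\zeta_0=(1-\kappa)\zeta_0$, where $\kappa=2-[G/e]$. The fixed-point values computed in \cite[\S3]{CH1} are $(h,1)$ for $\widehat c_\omega$, $(1,h)$ for $\widehat c_{\chi\omega}$, and $(h^s,h^{k-s})$ for $m_s$. Their Borel images are the corresponding Euler and fundamental classes, so
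\[
c_0=u\,\widehat c_\omega,\qquad c_1=\widehat c_{\chi\omega},\qquad m_{(s,k-s)}=u^{s+1}m_s .
\]
With these substitutions (i)--(iii) become \eqref{eq:CH}. The relation $\zeta_1c_1=\zeta_0c_0+e$ becomes the relation involving $1-\kappa$ in the cohomology of $B_GU(1)$. The divisibilities of \cite{CH1} are instances of the statement about $\zeta_i$ in Theorem~\ref{thm:mult}.

\section{Grassmannians and flag varieties}\label{sec:flag}

By a flag variety we mean the quotient of a connected complex linear algebraic group by a parabolic subgroup.

\begin{proposition}\label{prop:flag}
A flag variety $X$ with any algebraic action of $G$ is even.
\end{proposition}

\begin{proof}
Flag varieties are simply connected, and their Schubert classes form a basis of their cohomology. The linear algebraic group $L=\mathrm{Aut}(X)^\circ$ acts transitively on $X$, and $G$ acts on $L$ by conjugation. Every automorphism of $L$ preserves a Borel subgroup \cite[Theorem~7.2]{St}. So $G$ permutes the Schubert cells of some Borel subgroup, and it fixes the cell of dimension zero.

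At a fixed point $x$, the equivariant surjection $\mathrm{Lie}(L)\to T_xX$ remains surjective on invariants. Hence all orbits of $(L^G)^\circ$ on $X^G$ are open. Each component of $X^G$ is thus a projective homogeneous space of this group, that is, a flag variety.
\end{proof}

We spell out the result for $X=\Gr_k(V)$, where $V=\bigoplus_{\mu\in\F_p}V_\mu$, $\dim V_\mu=v_\mu$, and $\dim V=N$. The fixed components are $X_{\mathbf k}=\prod\Gr_{k_\mu}(V_\mu)$ with $\sum k_\mu=k$. The Borel cohomology is the ring of symmetric polynomials in $z_1,\dots,z_k$ over $\Z[t]/(pt)$, modulo the homogeneous terms of degree greater than $N-k$ in
\[
\prod_\mu(1+\mu t)^{v_\mu}\Big/\prod_a(1-z_a).
\]
On $X_{\mathbf k}$, the map $\eta$ sets $t=1$ and $z_a=h_a-\mu_a$. Here the list $\mu_1,\dots,\mu_k$ contains each $\mu$ exactly $k_\mu$ times, and the $h_a$ are the Chern roots of the dual tautological bundles of the factors.

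An element of $H_G^\alpha(X)$ is therefore such a symmetric polynomial together with integral classes $y_{\mathbf k}$. The condition is that its Taylor expansion at each point $(-\mu_1,\dots,-\mu_k)$, read in $H^*(X_{\mathbf k};\F_p)$, equals $d_{\mathbf k}y_{\mathbf k}$ plus terms of degree greater than $f_{\mathbf k}$.

\begin{example}
Let $W_1=\F_p[z]/\prod(z+\mu)^{v_\mu}$. The bialternant map
\[
g_1\wedge\dots\wedge g_k\mapsto\det(g_a(z_b))\Big/\prod_{a<b}(z_a-z_b)
\]
identifies $\bigwedge^kW_1$ with $W=H^*(X_{hG})/(t-1)$; see \cite{LT}. It takes the filtration by degree, shifted by $\binom k2$, to $P$. By Laplace expansion, it takes the summand $\bigotimes_\mu\bigwedge^{k_\mu}\bigl(\F_p[z]/(z+\mu)^{v_\mu}\bigr)$ to $H^*(X_{\mathbf k};\F_p)$ by the product of the nonequivariant bialternant maps, times a unit.

Suppose that $f_{\mathbf k}=\sum_\mu\bigl(k_\mu s_\mu-\binom{k_\mu}2\bigr)$ for some integers $s_\mu$. Then $F^{f+\bullet}$ is the exterior power of the filtration of $W_1$ that gives level $i-s_\mu$ to $(z+\mu)^i$ in the factor indexed by $\mu$. List these levels in order as $j_0\le\dots\le j_{N-1}$, with corresponding weights $\nu_0,\dots,\nu_{N-1}$. The polynomials $\prod_{b<a}(z+\nu_b)$ form a basis of $W_1$ adapted to both filtrations, so their wedge products form an adapted basis of $W$. Hence the cohomology has one generator for each $k$-element subset $A\subset\{0,\dots,N-1\}$, with
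\[
n'=\sum_{a\in A}a-\binom k2,\qquad j=\sum_{a\in A}j_a .
\]
For $V=\C^{N-1}\oplus\lambda$ this covers every coset of $RO(G)$. The case $p=2$, $N=4$, $k=2$ is the Grassmannian of \cite[\S4]{CH1}.
\end{example}

The cohomology of $B_{C_2}T^2$ is finitely generated over $\HS$ \cite{CHbt}. One might hope for finitely many generators over any $C_p$, which could then be pulled back to flag varieties. This fails already for two line bundles.

\begin{proposition}
For $p\ge5$, the $\HS$-algebra $H_G^\gr(B_GU(1)\times B_GU(1))$ is not finitely generated.
\end{proposition}

\begin{proof}
The Borel cohomology is $H^*(BG)[z_1,z_2]$. The fixed components are indexed by the points $i\in\F_p^2$, in such a way that $\eta$ is Taylor expansion at these points. Send an even class $(x,y)$ to $x|_{t=1}\in\F_p[z_1,z_2]$, placed in degree $(n,f)$. Send the remaining classes to zero; they have odd rank, hence zero Borel image. This is a ring map.

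By Theorem~\ref{thm:A}(1), its image in degree $(n,f)$ consists of all polynomials of degree at most $n$ with multiplicity at least $f_i$ at each $i$. By Lemma~\ref{lem:point}, the image of $\HS$ is $\F_p[e,\xi]$. If the cohomology were finitely generated over $\HS$, the image would be a finitely generated $\F_p$-algebra. So would its subring where $f_i=0$ for all $i\notin\{-1,0,1\}^2$, since this is the part of degree zero for a grading by a free abelian group. That subring is the total coordinate ring of the blow-up of $\PP^2$ at the nine points $\{-1,0,1\}^2$. Totaro showed that it is not finitely generated over any field of characteristic other than $2$ or $3$ \cite[Theorem~2.1 and Corollary~5.1]{To}.
\end{proof}

\section{Groups of composite order}\label{sec:composite}

In this section $G$ is a finite abelian group. The freeness theorem for even cell complexes is known to fail for $C_{p^2}$ and $C_p\times C_p$; see \cite{Lewis} and the discussion in \cite{BG}. We show that in the extended grading it fails on flag varieties, for every composite order.

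Suppose that $G$ acts on $X$ through a torus and that $H_G^{\alpha+RO(G)}(X)$ is free as a Mackey functor module. Since $G$ acts trivially on $H^*(X)$, all generators $b_s\in H_G^{\alpha+\gamma_s}(X)$ have type $G/G$. We use three facts, in which dimensions are complex.
\begin{itemize}
\item[(a)] For each subgroup $K$, the $b_s^K$ form a basis of $H^*(X^K)$. To see this, take geometric $K$-fixed points and extend scalars along $\Phi^KH\underline A\to H\Z$. In the examples below it follows that the $\gamma_s$ are virtual complex representations.
\item[(b)] If $[L:K]=p$ and $w\in\HS^\gamma$ has $w^K\not\equiv0\pmod p$, then $\dim\gamma^L\le0$. This is Lemma~\ref{lem:point} for $L/K$.
\item[(c)] If $G$ is cyclic, $w\in\HS^\gamma$, and $\dim\gamma^K>0$ for all $K\ne e$, then the Borel image of $w$ vanishes modulo $|G|$. Indeed, for a faithful character $\lambda$ and large $j$, the group $\HS^{\gamma+j\lambda}$ is zero by connectivity, so a power of $t$ kills $\beta(w)$.
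\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We show that no classes satisfy (a). A counterexample of this kind for a quotient of $G$ gives one for $G$, by inflation and the fixed-point map for the kernel. So it is enough to treat $C_p\times C_q$, where the primes may be equal, $C_{p^3}$, and $C_{p^2}$.

In the first two cases, $X$ is the conic $S^\lambda=\PP(\C\oplus\lambda)$, with poles $0$ and $\infty$. We take $\alpha_0=0$ and $\alpha_\infty$ a multiple of $\lambda-\C$ in the representation ring, so that $\alpha$ is the dimension of a virtual bundle. Call the generators $b$ and $b'$, with $\rho(b)=\pm1$. Suppose that $X^L$ consists of the two poles and $\dim\alpha^L_\infty\ne0$. Then by (a), each of $b^L$ and $(b')^L$ is $\pm1$ at one pole and zero at the other, and they are supported at different poles. Fact (b) gives the following rule.
\begin{quote}
If $K$ has prime index in $L$, and the $K$-fixed value of a generator is $\pm1$ at the pole where $\dim\alpha^L$ is larger, then its $L$-fixed value is supported at that pole.
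\end{quote}

Let $G=K_1\times K_2$ with both factors of prime order, and let $\psi_i$ be a character with kernel $K_i$. Take $\lambda=\psi_1\psi_2^{-1}$ and $\alpha_\infty=2(\psi_1-\psi_2)+\C-\lambda$. Its fixed dimensions for $K_1,K_2,G$ are $3,-1,1$. The rule for $e<K_i$ puts $b^{K_1}$ at $\infty$ and $b^{K_2}$ at $0$, hence $(b')^{K_2}$ at $\infty$. The rule for $K_i<G$ then puts both $b^G$ and $(b')^G$ at $\infty$, a contradiction.

Let $G=C_{p^3}$ and let $\lambda$ be faithful. Take $\alpha_\infty=2\lambda^p-\lambda-\C$, whose fixed dimensions for $C_p,C_{p^2},G$ are $1,-1,-1$. The rule puts $b^{C_p}$ at $\infty$, hence $(b')^{C_p}$ at $0$, and then $(b')^{C_{p^2}}$ and $(b')^G$ at $0$. So $b^K$ is supported at $\infty$ for every $K\ne e$. The restriction of $b$ to the pole $0$ is thus a class of underlying degree $\pm1$, in a grading with fixed dimensions $-1,1,1$. Multiply it twice by the class of the $p$th power map $S^\lambda\to S^{\lambda^p}$. The product has degree $\pm p^2$ and fixed dimensions $1,1,1$, contradicting (c).

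Finally let $G=C_{p^2}$, let $\lambda$ be faithful, and let $X=(S^\lambda)^{p+1}$. The action is free away from the fixed set, which we identify with $\{0,1\}^{p+1}$. Let $Z$ consist of the origin and the $p+1$ points with exactly one zero coordinate. Let $\alpha$ be $\C-\lambda$ on $Z$ and zero at the other fixed points.

For $K=C_p$ or $G$, each $b_s^K$ is supported either on $Z$, with $\dim\gamma_s^K=-1$, or off $Z$, with $\dim\gamma_s^K=0$. Exactly $p+2$ are of the first kind. By (b), a generator of the first kind for $C_p$ is of the first kind for $G$. By counting, the two classifications agree.

Consider the $p+2$ generators with $\rho(b_s)\in H^0(X)\oplus H^2(X)$. At $t=1$, their Borel images form a basis of the affine functions $\{0,1\}^{p+1}\to\Z/p^2$. Let $E$ be the matrix of their values on $Z$. The matrix of size $p+1$ with zeros on the diagonal and ones elsewhere has determinant $\pm p$, so $\det E$ is $p$ times a unit. By (c), a generator of the second kind would give a zero row of $E$. So all these generators are of the first kind, and their $C_p$-fixed values form a basis of $\Z^Z$. By Lemma~\ref{lem:point} for $C_p$, the rows of $E$ agree modulo $p$ with unit multiples of these values. Then $\det E$ is a unit, a contradiction.
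\end{proof}

We do not know whether the example for $C_{p^2}$ can be replaced by a quadric.

\appendix

\section{Equivariant ordinary cohomology}

\subsection{Ordinary cohomology}
We use the theory of \cite{CW}, with coefficients in the Burnside ring Mackey functor $\underline A$. Summaries are given in \cite{Co,CH1}. For $G$-spaces $Y$ over $X$, the groups $H_G^\alpha(Y)$, $\alpha\in RO(\Pi X)$, form a multiplicative cohomology theory with transfers and with suspension isomorphisms for representations. They depend only on the pullback of $\alpha$ to $Y$, and they are the usual $RO(G)$-graded groups when this pullback is constant. If $Y$ is free, $H^\alpha_G(Y)$ is the integral cohomology of $Y/G$ in degree $|\alpha|$, twisted by the orientation character of $\alpha$. For normal subgroups $K$ there are multiplicative fixed-point maps $H_G^\alpha(Y)\to H_{G/K}^{\alpha^K}(Y^K)$.

Let $G=C_p$, and let $X$ and the $X_i$ be simply connected. A grading is then constant on each $X_i$. The group $RO(\Pi X)$ consists of the families $(\alpha_i)$ of equal rank whose fixed ranks have equal parity. Subtracting one of the $\alpha_i$ from such a family makes it even. The complex structures orient even gradings and their fixed parts, so no signs arise among even classes.

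If $Y$ has trivial action and free homology of finite type, the product gives an isomorphism
\begin{equation}\label{eq:kunneth}
H^*(Y)\otimes\HS\cong H_G^{RO(G)}(Y).
\end{equation}
Indeed, the left side is the $E_2$-term of the Atiyah--Hirzebruch spectral sequence, and it is generated by permanent cycles.

\subsection{The cohomology of a point}
The ring $\HS$ was calculated by Stong and Lewis \cite{Lewis}. We derive the form we need from the Tate square \cite{GM}, a method also used in \cite{Co}.

Let $\gamma=f\C+\sum a_l\lambda^l$ be even, of rank $n$, and put $d=d(\gamma)=\prod l^{a_l}$. Let $e_l\in\HS^{\lambda^l}$ be the Euler classes, with $e=e_1$, and put $e^\gamma=\prod e_l^{a_l}$. For $x\in H^{2n}(BG)$, write $\bar x=x|_{t=1}\in\F_p$.

\begin{lemma}\label{lem:point}
The map $(\beta,(-)^G)\colon\HS^\gamma\to H^{2n}(BG)\times H^{2f}(\mathrm{pt})$ is injective. Its image consists of all pairs $(x,y)$ if $f<0$, of those with $\bar x\equiv dy\pmod p$ if $f=0$, and of those with $\bar x=0$ if $f>0$.

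The $e_l$ are units in $\HS[e^{-1}]$. There a class $w\in\HS^\gamma$ becomes zero if $f>0$, and becomes $w^Ge^\gamma$ if $f=0$.
\end{lemma}

\begin{proof}
Inverting $e$ amounts to smashing with $\widetilde EG=S^{\infty\lambda}$, which inverts every $e_l$. So multiplication by $e^\gamma$ identifies $\widetilde H^G_{-2f}(S^{\infty\lambda})$ with $\HS[e^{-1}]^\gamma$. The cellular chain complex is
\[
A(G)\xleftarrow{\ \mathrm{tr}\ }\Z\xleftarrow{\ 0\ }\Z\xleftarrow{\ p\ }\Z\xleftarrow{\ 0\ }\cdots .
\]
Hence this group is $0$ for $f>0$, is $\Z$ for $f=0$, detected by the fixed-point map, and is $\Z/p$ for $f<0$. The Tate cohomology $\widehat H^*(G;\Z)=\F_p[t^{\pm1}]$ vanishes in odd degrees, so the Tate square gives an exact sequence
\[
0\to\HS^\gamma\to H^{2n}(BG)\oplus\HS[e^{-1}]^\gamma\to\F_p\,t^n .
\]
For $f=0$, the generator $e^\gamma$ has Tate image $dt^n$, because $\beta(e_l)=lt$. For $f<0$, the map $\HS[e^{-1}]^\gamma\to\F_pt^n$ is injective, hence bijective. This follows from the sequence when $\gamma=f\C$, since then $\HS^\gamma=0$ by the dimension axiom, and in general on multiplying by the unit $e^\gamma$. The description of the image follows.
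\end{proof}

In this description $e=(t,1)$ and $\xi=(1,0)$.

\end{document}
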